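\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\vu}{\mathsf u}
\newcommand{\vw}{\mathsf w}
\newcommand{\vs}{\mathsf s}
\newcommand{\ps}{\mathbf p}
\newcommand{\zs}{\mathbf z}
\newcommand{\ws}{\mathbf w}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lf}{\mathfrak l}
\newcommand{\bb}{\mathfrak b}
\newcommand{\tq}{\mathfrak t_q}
\newcommand{\kin}{k_{\mathrm{in}}}
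\newcommand{\kout}{k_{\mathrm{out}}}

\begin{document}

\title{Knot Floer homology and the oriented rational unknotting number of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The link Floer complex with coefficients in $\F[\vu,\vw/\vu]$ gives a lower bound for the number of orientation-preserving rational replacements needed to pass from one link to another. This bound dominates both torsion bounds of Eftekhary, and it is sharp for every torus knot. If the Euclidean algorithm cuts the $p\times q$ rectangle into squares of sides $e_1,e_2,\ldots$, then unknotting $T_{p,q}$ takes exactly $1+\sum_i\lfloor (e_i-1)^2/4\rfloor$ such replacements. This is about $pq/4$, while the torsion bound is $\min\{p,q\}-1$. It follows that the proper rational unknotting number of $T_{p,q}$ has order $pq$ for $p,q\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

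Alishahi and Eftekhary used the torsion in knot Floer homology to bound the unknotting number \cite{AE}. Iltgen, Lewark and Marino then found that a Khovanov analogue of this bound remains valid when crossing changes are replaced by much more general moves \cite{ILM}, and Eftekhary proved the corresponding statement on the Floer side \cite{Eft22}. We use his notation for these moves.

\begin{defn}
A \emph{rational replacement} removes a rational tangle from an oriented link and puts another one in its place. It is an \emph{ORR} if it is compatible with the orientations, and a \emph{PRR} (a proper replacement) if the two tangles pair the four end points in the same way. We write $u''_q(K,K')$ and $u_q(K,K')$ for the least number of ORRs, respectively PRRs, which lead from $K$ to $K'$. The \emph{OR-unknotting number} $u''_q(K)$ and the \emph{PR-unknotting number} $u_q(K)$ are the corresponding distances from $K$ to the set of unlinks.
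\end{defn}

McCoy and Zentner studied PRRs through branched double covers \cite{MZ}, and Lewark, Marino and Zibrowius refined the Khovanov bound by keeping track of gradings \cite{LMZ}. The Floer torsion bound has been extended to replacements of trivial tangles with more strands \cite{Eft24} and applied to satellites \cite{CZZ}. If orientations are ignored, the rational unknotting number of torus knots is known: it equals the pinch number, by \cite{Eft22} and a computation of Himeno \cite{Him}. For $u''_q$ and $u_q$, the torsion bound for $T_{p,q}$ with $p<q$ is $p-1$, and so does not depend on $q$. In this paper we strengthen the bound and determine $u''_q(T_{p,q})$.

Let $\F=\Z/2$. A \emph{marking} $\ps$ of an oriented link $K$ is a finite subset which meets every component. Let $\CF(K,\ps)$ be the link Floer complex over $\F[\vu,\vw]$. It is defined from a Heegaard diagram with $|\ps|$ pairs of base points $\zs,\ws$, a disk $\phi$ having weight $\vu^{n_\zs(\phi)}\vw^{n_\ws(\phi)}$. For an $\F[\vu,\vw]$-algebra $\A$, put $\CF(K,\ps,\A)=\CF(K,\ps)\otimes\A$. As in \cite{Eft22}, $\lf_\A(K,K')$ is the least $n$ such that, for some markings with $|\ps|=|\ps'|$, there are $\A$-linear chain maps in both directions between $\CF(K,\ps,\A)$ and $\CF(K',\ps',\A)$ whose two composites are homotopic to $\vu^n$. The torsion distances $\tq$ and $\tq'$ come from $\A=\F[\vu]$, with $\vw=0$ and with $\vw=\vu$ respectively. The main theorem of \cite{Eft22} says that $\tq\leq u''_q$, and that $\tq'$ bounds the unoriented rational distance. We use instead the algebra
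\[\B=\F[\vu,\vs],\qquad \vw=\vu\vs,\]
which is a chart of the blow-up of the $(\vu,\vw)$-plane at the origin.

\begin{thm}\label{thm:main}
Any two oriented links $K$ and $K'$ satisfy
\[\max\big\{\tq(K,K'),\tq'(K,K')\big\}\leq \lf_\B(K,K')\leq u''_q(K,K')\leq u_q(K,K').\]
\end{thm}

For relatively prime $p,q\geq1$, let $e_1,e_2,\ldots$ be the sides of the squares into which the Euclidean algorithm cuts the $p\times q$ rectangle, and set
\[\vartheta(p,q)=\sum_i\left\lfloor\frac{(e_i-1)^2}{4}\right\rfloor .\]
Equivalently,
\begin{equation}\label{eq:recursion}
\vartheta(p,1)=0,\qquad \vartheta(p,q)=\vartheta(q,p),\qquad \vartheta(p,q+p)=\vartheta(p,q)+\big\lfloor (p-1)^2/4\big\rfloor .
\end{equation}
The new bound is sharp for all torus knots. Here and below, $U$ is the unknot.

\begin{thm}\label{thm:torus}
For all relatively prime integers $1<p<q$,
\[\lf_\B(T_{p,q},U)=u''_q(T_{p,q})=u''_q(T_{p,q},U)=\vartheta(p,q)+1 .\]
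In particular, $u''_q(T_{p,pn+1})=n\lfloor (p-1)^2/4\rfloor+1$.
\end{thm}

We have $\sum e_i^2=pq$ and $\sum e_i=p+q-1$, and at least two of the $e_i$ are equal to $1$. Hence $4\vartheta(p,q)\geq(p-2)(q-2)$. Since a crossing change is a PRR, we obtain the following estimate.

\begin{cor}\label{cor:proper}
For all relatively prime integers $1<p<q$,
\[\frac{(p-2)(q-2)}{4}+1\leq \vartheta(p,q)+1\leq u_q(T_{p,q})\leq\frac{(p-1)(q-1)}{2}.\]
\end{cor}

In Section~\ref{sec:examples} we show that $u_q(T_{p,q})=\vartheta(p,q)+1$ for $p\leq4$. For $p\geq5$ we do not determine $u_q(T_{p,q})$, because our unknotting sequences pass through links.

Call a link \emph{thin} if its link Floer homology is supported in a single $\delta$-grading. Quasi-alternating links, and in particular non-split alternating links, are thin \cite{MO}.

\begin{cor}\label{cor:thin}
The least number of ORRs which change $T_{p,q}$ to a thin link is $\vartheta(p,q)$. In particular, at least $\vartheta(p,q)$ PRRs are needed to make $T_{p,q}$ quasi-alternating.
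\end{cor}

The corresponding bound in \cite{Eft22} is $p-2$. For general knots there is a simple numerical consequence, in terms of $\tau$ and the invariant $\upsilon=\Upsilon(1)$ of \cite{OSS}.

\begin{prop}\label{prop:upsilon}
Any two knots satisfy $|\tau(K)+\upsilon(K)-\tau(K')-\upsilon(K')|\leq u''_q(K,K')$.
\end{prop}

The proof of Theorem~\ref{thm:main} follows the scheme of \cite{Eft22}, in which the maps come from top generators in a Heegaard triple. The new point is that these generators exist over $\B$, in the right degrees. The quantity $\tau+\upsilon$ was used by Feller, Pohlmann and Zentner to bound the alternation number \cite{FPZ}, and Proposition~\ref{prop:upsilon} is analogous to the bound on $u_q$ by differences of Rasmussen invariants in \cite{LMZ}.

The closest precedents for our unknotting sequences are cobordisms from torus links to two-strand torus links. These were constructed by Feller for braid index $3$ and $4$ \cite{Fel}, and by Baader, Feller, Lewark and Zentner for braid index $6$ \cite{BFLZ}. Baader and Feller showed that about $d^2/4$ saddles suffice for $T_{d,d}$ \cite{BF}, so the constant $1/4$ is theirs in the four-dimensional problem. Theorem~\ref{thm:torus} requires three-dimensional moves, all pairs $(p,q)$, and a count with no error term. Our use of pairs of parallel strands was suggested by Persson's maximizing plane curves \cite{Per}.

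\section{Bridge spheres and Heegaard triples}\label{sec:triples}

Let $(\Sigma,\al,\be,\zs,\ws)$ be an admissible diagram for a marked link in $S^3$, with $N$ pairs of base points. Setting $\vu=1$ and $\vw=0$ gives the complex $\widehat{\CF}(\Sigma,\al,\be,\ws)$, whose homology is that of an $(N-1)$-torus. We call its non-zero class of highest degree the \emph{top class}, and normalize the Maslov grading $\gr_\ws$ so that this class has degree $0$. We normalize $\gr_\zs$ in the same way and put $\delta=(\gr_\ws+\gr_\zs)/2$. By the \emph{bidegree} we mean $(\gr_\ws,\delta)$. The variables $\vu$, $\vw$ and $\vs$ have bidegrees $(0,-1)$, $(-2,-1)$ and $(-2,0)$. The \emph{reduction} of a cycle over $\B$ is its image under $\vu=1$, $\vs=0$.

We use the following standard facts; see \cite{OS04,OS08,Zem17,Zem19}.
\begin{itemize}
\item[(H1)] The graded homotopy type of $\CF(K,\ps)$ is an invariant of the marked link. Since all points of $\zs$ carry the same variable, as do all points of $\ws$, adding a marked point tensors the complex with a two-dimensional vector space supported in $\delta=-1/2$. Adding a distant unknot with one marked point tensors it with $V=\F_{(0,0)}\oplus\F_{(-1,-1)}$. In particular, the homotopy type depends only on $K$ and $|\ps|$. For an unlink it is that of a free module with zero differential.
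\item[(H2)] Setting $\vu=1$ gives the minus complex of $S^3$ with $N$ base points and all variables identified. Its homology is a free $\F[\vw]$-module of rank $2^{N-1}$.
\item[(H3)] Counting holomorphic triangles defines products, which are associative up to homotopy. If three systems of curves are related by isotopies and handleslides in the complement of $\ws$, then the product of the top classes is the top class; the same holds for $\zs$. If $\be'$ is a small Hamiltonian translate of $\be$, then multiplication by the generator $\Theta$ of bidegree $(0,0)$ in $\CF(\be,\be')\simeq\F[\vu,\vw]\otimes V^{\otimes(N-1)}$ is a homotopy equivalence.
\end{itemize}
We use these last equivalences to identify each system of curves with its translates.

Suppose that $K'$ is obtained from $K$ by an ORR, which replaces $T$ with $T'$ in a ball with boundary $S$. Pull the local minima of the exterior tangle, for the distance from $S$, down across $S$. The exterior tangle becomes trivial, and the same small boundary-parallel arcs are added to $T$ and to $T'$. Now $S$ is a bridge sphere for both links. It meets them in $2N$ points, and further finger moves make $N$ equal to any sufficiently large integer. The orientation divides these points into $\zs$ and $\ws$.

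Let $\al$ consist of $N-1$ curves on $S$ which bound disjoint disks separating the exterior arcs. Let $\beta_0$ and $\gamma_0$ bound disks separating the two arcs of $T$ and of $T'$ respectively. Let $\beta_1,\ldots,\beta_{N-2}$ be small circles around the added arcs, and let $\gamma_1,\ldots,\gamma_{N-2}$ be their translates. After isotopies which make all diagrams admissible, $(\al,\be)$ represents $K$ and $(\al,\ga)$ represents $K'$. The pair $(\be,\ga)$ represents the split union of a two-bridge link with $N-2$ unknots.

Since the replacement respects orientations, each side of $\beta_0$, and each side of $\gamma_0$, contains one end point of $T$ in $\zs$ and one in $\ws$. So $\be$ and $\ga$ are related by isotopies and handleslides in the complement of $\ws$, and also in the complement of $\zs$. All pairs of curve systems describe $S^3$, and each triple carries a single $\mathrm{Spin}^c$ structure, so the products are homogeneous. By (H3), the products for $(\be,\ga,\be)$ and $(\ga,\be,\ga)$ preserve $\gr_\ws$ and $\gr_\zs$.

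\begin{lem}\label{lem:cycles}
Suppose that $T$ and $T'$ are not isotopic relative to the boundary. Then there are homogeneous cycles $x\in\CF(\be,\ga)\otimes\B$ and $y\in\CF(\ga,\be)\otimes\B$ such that $x\cdot y=\vu\Theta$ and $y\cdot x=\vu\Theta$ in homology.
\end{lem}

We prove the lemma in the next section, and first draw the consequences.

\begin{thm}\label{thm:maps}
If $K$ and $K'$ are related by $n$ ORRs, then for markings of the same sufficiently large size there are homogeneous chain maps
\[f:\CF(K,\ps,\B)\to\CF(K',\ps',\B)\quad\text{and}\quad f':\CF(K',\ps',\B)\to\CF(K,\ps,\B)\]
with $f'\circ f\simeq\vu^n$ and $f\circ f'\simeq \vu^n$.
\end{thm}

\begin{proof}
Let $n=1$. If $T$ and $T'$ are isotopic, take the identity and $\vu$. Otherwise let $f$ and $f'$ be multiplication by $x$ and by $y$, and apply Lemma~\ref{lem:cycles} and (H3). For general $n$, use the same $N$ for all the replacements and compose. This is possible by (H1).
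\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality follows by setting $\vs=0$ and $\vs=1$. The second is Theorem~\ref{thm:maps}. The third holds because a PRR is an ORR.
\end{proof}

\section{Top generators with coefficients in $\B$}\label{sec:top}

\begin{lem}\label{lem:thin}
Suppose that $\CF(K,\ps)$ is graded homotopy equivalent to a finitely generated free complex whose generators all have the same $\delta$-degree $\delta_0$. Then $\CF(K,\ps,\B)$ is homotopy equivalent to the direct sum of a free module with zero differential and copies of $\B\xrightarrow{\ \vu\ }\B$. Moreover, it contains a cycle of bidegree $(0,\delta_0)$ whose reduction is the top class.
\end{lem}

\begin{proof}
Let $H$ be the $\F$-span of the generators. The differential lowers $\delta$ by one, so it has the form $\vu\partial_1+\vw\partial_2$ for endomorphisms $\partial_1,\partial_2$ of $H$. Over $\B$ it becomes $\vu(\partial_1+\vs\partial_2)$. By (H2), the complex $(H[\vs],\partial_1+\vs\partial_2)$ has free homology over $\F[\vs]$. It is therefore the direct sum, compatibly with $\gr_\ws$, of a free module with zero differential and copies of $\F[\vs]\xrightarrow{1}\F[\vs]$. Adjoining $\vu$ and multiplying the differential by $\vu$ gives the first claim. For the second, take the generator of the first summand with $\gr_\ws=0$.
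\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Consider first the four-pointed diagram $(S,\beta_0,\gamma_0)$, with the curves in minimal position. They are the images of straight lines of different slopes in the pillowcase. Their complement consists of four bigons, each containing one base point, and of rectangles with no base points. For a single pair of curves, the Maslov index is twice the Euler measure of the domain. Hence
\[\mu(\phi)=n_\zs(\phi)+n_\ws(\phi)\]
for every Whitney disk $\phi$, and all generators have the same $\delta$-degree $\delta_0$.

The complex of $(S,\gamma_0,\beta_0)$ is the dual complex. The two hat homologies, for $\ws$ and for $\zs$, are supported in degrees $0$ and $-1$. So duality acts on each of $\gr_\ws$ and $\gr_\zs$ by $d\mapsto -1-d$, and the generators of $(S,\gamma_0,\beta_0)$ have $\delta$-degree $-1-\delta_0$.

Apply Lemma~\ref{lem:thin} to both diagrams. By (H1), passing to $(\be,\ga)$ and $(\ga,\be)$ tensors the complexes with $V^{\otimes(N-2)}$. Tensoring with the generator of bidegree $(0,0)$, we obtain cycles $x$ and $y$ of bidegrees $(0,\delta_0)$ and $(0,-1-\delta_0)$ whose reductions are the top classes.

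The product $x\cdot y$ is a class of bidegree $(0,-1)$ in $\B\otimes V^{\otimes(N-1)}$. The part of this module with $\gr_\ws=0$ is $\F[\vu]\Theta$, so $x\cdot y$ is $0$ or $\vu\Theta$. Its reduction is non-zero by (H3). Thus $x\cdot y=\vu\Theta$, and the same argument applies to $y\cdot x$.
\end{proof}

\section{The factorization invariant and its properties}\label{sec:invariant}

The strength of $\B$ comes from the fact that $\vu^n$ factors through the complex of the other link. This is a stronger condition than annihilating the torsion in homology.

\begin{defn}
Let $\bb(K)$ be the least $n\geq0$ such that multiplication by $\vu^n$ on $\CF(K,\ps,\B)$ is homotopic to a chain map which factors through a finitely generated free $\B$-module with zero differential.
\end{defn}

An extra marked point replaces the complex by two copies of itself, so $\bb(K)$ does not depend on $\ps$.

\begin{prop}\label{prop:b}
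We have $\bb(K)=0$ if $K$ is an unlink, and $\bb(K)\leq1$ if $K$ is thin. For all oriented links,
\[|\bb(K)-\bb(K')|\leq\lf_\B(K,K')\leq u''_q(K,K').\]
In particular, $\bb(K)\leq u''_q(K)$.
\end{prop}

\begin{proof}
The claim about unlinks is contained in (H1). After cancelling all arrows of weight $1$, the complex of a link with one marked point on each component is generated by its link Floer homology. So Lemma~\ref{lem:thin} applies to a thin link, and $\vu$ is null-homotopic on $\B\xrightarrow{\vu}\B$. Finally, suppose that $f'\circ f\simeq\vu^l$, and that a map $h\simeq\vu^n$ on the complex of $K'$ factors through a free module. Then so does $f'\circ h\circ f\simeq\vu^{n+l}$.
\end{proof}

\begin{prop}\label{prop:Lspace}
If $K$ is a non-trivial knot with a positive $L$-space surgery, then
\[\bb(K)\geq\tau(K)+\upsilon(K)+1.\]
\end{prop}

\begin{proof}
The complex of $K$ is a staircase \cite{OS05,OSS}. That is, there are integers
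\[\tau(K)=a_0>a_1>\cdots>a_r=0,\qquad b_i=a_{r-i},\qquad r\geq1,\]
such that the complex is generated by cycles $x_0,\ldots,x_r$ with $\delta(x_i)=-a_i-b_i$, and by $y_1,\ldots,y_r$ with
\[\partial y_i=\vw^{b_i-b_{i-1}}x_{i-1}+\vu^{a_{i-1}-a_i}x_i .\]
We have $\upsilon(K)=-d$, where $d=\min_i(a_i+b_i)$. By symmetry, this minimum is attained at some $j\geq1$. Put $n=a_0-d=\tau(K)+\upsilon(K)$.

The homology over $\B$ is the rank one module $M$ with generators $x_i$ and relations $\partial y_i$. Define $\varphi:M\to\B$ by
\[\varphi(x_i)=\vu^{a_i+b_i-d}\vs^{b_i}.\]
Since $\varphi(x_0)=\vu^n$ and $\varphi(x_j)=\vs^{b_j}$ have no common factor, every homomorphism $M\to\B$ is a multiple of $\varphi$.

Suppose that $\bb(K)\leq n$. Then multiplication by $\vu^n$ on $M$ factors through a free module. So there is an element $z=\sum_i c_i(\vu,\vs)x_i$ such that
\[\vu^nx=\varphi(x)z\qquad\text{for all }x\in M.\]
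Applying $\varphi$ gives $\varphi(z)=\vu^n$. As $b_i>0$ for $i>0$, setting $\vs=0$ gives $c_0(\vu,0)=1$. On the other hand, all the relations are divisible by $\vu$, so $M/\vu M$ is free over $\F[\vs]$ with basis $x_0,\ldots,x_r$. Comparing the coefficients of $x_0$ in $\vu^nx_j=\vs^{b_j}z$ gives $c_0(0,\vs)=0$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:lower}
For relatively prime $1<p<q$ we have $\bb(T_{p,q})\geq\vartheta(p,q)+1$.
\end{cor}

\begin{proof}
We have $\tau(T_{p,q})=(p-1)(q-1)/2$ and $\upsilon(T_{p,p+1})=-\lfloor p^2/4\rfloor$ \cite{OSS}. Feller and Krcatovich proved that $\upsilon(T_{p,q+p})=\upsilon(T_{p,q})+\upsilon(T_{p,p+1})$ \cite[Proposition 2.2]{FK}. Since $\binom p2-\lfloor p^2/4\rfloor=\lfloor(p-1)^2/4\rfloor$, the function $\tau+\upsilon$ satisfies \eqref{eq:recursion}. Now apply Proposition~\ref{prop:Lspace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upsilon}]
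For $\epsilon\in\{0,1\}$, set $\vs=\epsilon$ and let $\delta_\epsilon(K)$ be the largest $\delta$-degree of a homogeneous non-torsion class in the resulting homology. Up to a common shift which depends only on $|\ps|$, we have $\delta_0(K)=-\tau(K)$ and $\delta_1(K)=\upsilon(K)$. If the map $f$ of Theorem~\ref{thm:maps} has $\delta$-degree $c$, then $f'$ has $\delta$-degree $-n-c$. Both maps send non-torsion classes to non-torsion classes. So $c\leq\delta_\epsilon(K')-\delta_\epsilon(K)\leq c+n$ for both values of $\epsilon$, and the claim follows by subtracting.
\end{proof}

\section{Some special braid words for torus knots}\label{sec:words}

Fix relatively prime integers $1<p<q$, and put $m=\lfloor p/2\rfloor$ and $\kappa=\lfloor q/p\rfloor\geq 1$. In this section we present $T_{p,q}$ by a braid in which almost all strands travel in parallel pairs.

\subsection*{The pinch sequence}
Every primitive vector $R\neq(1,1)$ with positive coordinates is uniquely of the form $R'+2v$, with $R',v\in\Z_{\geq0}^2$ and $\det(R',v)=\pm1$. Indeed, $v$ and $v+R'$ are the two Farey parents of $R$. The step from $R$ to $R'$ is the pinch move of \cite{Bat,JV}. Apply it to $(p,q)$ until the first coordinate is at most $1$. This gives vectors
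\[R_j=(p_j,q_j),\qquad v_j=(m_j,n_j),\qquad R_j=R_{j-1}+2v_j\quad(1\leq j\leq k),\]
with $R_k=(p,q)$, $m_j\geq1$ and $\sum m_j=m$. If $p$ is odd then $p_0=1$, and if $p$ is even then $R_0=(0,1)$. Call $j$ \emph{inner} if $v_j$ is steeper than $R_{j-1}$, and \emph{outer} otherwise. Put
\[\lambda_j=\min\{m_jq_{j-1},n_jp_{j-1}\}=\begin{cases}m_jq_{j-1}&\text{if $j$ is inner,}\\ n_jp_{j-1}&\text{if $j$ is outer.}\end{cases}\]

\begin{lem}\label{lem:arithmetic}
We have
\[\vartheta(p,q)=\sum_{j=1}^k\big((m_j-1)(n_j-1)+\lambda_j\big).\]
Moreover, $n_j\geq\kappa m_j$ for all $j$, with strict inequality if $j$ is inner, and $1\leq q_0\leq 2\kappa$.
\end{lem}

\begin{proof}
The sum is defined for all relatively prime $p,q\geq1$. A pinch move which starts at a vector with a coordinate equal to $1$ contributes zero. Hence the sum vanishes for $q=1$, and it is symmetric in $p$ and $q$. The shear $(x,y)\mapsto(x,x+y)$ takes the sequence of $(p,q)$ to that of $(p,q+p)$. It increases the sum by
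\[\sum_j m_j(m_j-1+p_{j-1})=\sum_j\frac{(p_j-1)^2-(p_{j-1}-1)^2}{4}=\left\lfloor\frac{(p-1)^2}{4}\right\rfloor.\]
So the sum satisfies \eqref{eq:recursion}.

The sequence of $(p,q)$ is obtained from that of $(p,q-\kappa p)$ by $\kappa$ shears. So all the $R_j$ and $v_j$ have slope at least $\kappa$. This gives the claims on $n_j$, and $q_0\geq1$. It remains to bound $q_0$ from above when $p$ is odd. In this case every step is determined by the conditions $0<m_j<p_j/2$ and $\det(R_j,v_j)=\pm1$. These conditions are preserved by the involution $(x,y)\mapsto(x,(\kappa+1)x-y)$, which therefore takes our sequence to that of $(p,(\kappa+1)p-q)$. The latter consists of non-negative vectors, so $q_0\leq\kappa+1\leq2\kappa$.
\end{proof}

\subsection*{Layers and chains}
We regard a braid as a motion of points in $\mathbb C$, with time in $\mathbb R/\Z$. Positive half twists are counterclockwise. An embedded arc through all the points orders them and determines Artin generators.

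Let $(x,y)$ be a primitive vector with $x\geq1$. A \emph{layer} of class $(x,y)$ is the motion of the vertices of a regular $x$-gon centered at $0$ which turns through the angle $2\pi y/x$, not necessarily at constant speed. Its closure is $T_{x,y}$. A \emph{chain} $\Gamma(c_1,\ldots,c_l)$ is built from layers of classes $c_1,\ldots,c_l$ and increasing radii. For each $i<l$, we choose a moment at which a point of layer $i$ and a point of layer $i+1$ lie on one ray from $0$, and insert a positive half twist along the radial segment between them. We call this half twist a \emph{joint}. The two joints on a layer must meet its closure at different points. Chains are a version of the presentation of torus knots as Coxeter, or monotone, links \cite{GL}.

\begin{lem}\label{lem:chains}
The closure of a chain depends only on the sequence of classes. If $c_i$ is steeper than $c_{i+1}$ and $\det(c_i,c_{i+1})=\pm1$, then the closure is unchanged when $c_i,c_{i+1}$ are replaced by the single class $c_i+c_{i+1}$.
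\end{lem}

\begin{proof}
Make all speeds constant by linear interpolation, rotating the successive layers so that the joints stay radial. Project to the torus whose coordinates are time and argument. Layer $i$ projects to a closed geodesic of class $c_i$, and joint $i$ projects to a point $\xi_i$. These points determine the chain. The point $\xi_1$ is arbitrary, and $\xi_i$ is any point other than $\xi_{i-1}$ on the geodesic of class $c_i$ through $\xi_{i-1}$. So the space of choices is connected, which proves the first claim.

In the situation of the second claim, the two geodesics cross only at $\xi_i$. The point of smaller radius is the faster one, so the vector between the two points turns clockwise there, and the crossing is negative. It cancels against the joint. What remains of the two layers projects to the oriented resolution of the two geodesics. This is an embedded curve of class $c_i+c_{i+1}$ along which time increases. Push it to a single radius and straighten it, rotating the layers inside it and those outside it so that the two adjacent joints stay radial.
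\end{proof}

\begin{lem}\label{lem:positive}
Consider $l$ layers with $M$ points in total and widely separated radii $r_1\ll\cdots\ll r_l$. Suppose that each turns through a positive angle and starts with a point on a given ray.
\begin{enumerate}
\item Add a fixed point at $0$, and number it $0$. There is an arc through all the points, which begins at $0$ and follows the ray outwards through its $l$ points, for which the motion is a positive word in $\sigma_1^2,\sigma_2,\ldots,\sigma_M$.
\item There is an arc through the $M$ points in the disk of radius $r_l$, which begins by following the ray inwards through its $l$ points, for which the motion is a positive word.
\end{enumerate}
In both cases every generator occurs in the word.
\end{lem}

\begin{proof}
Use constant speeds, and let $\zeta_1(t),\ldots,\zeta_M(t)$ be square roots of the moving points. Each of the functions $\zeta_i$ and $\zeta_i\pm\zeta_j$ has strictly increasing argument. Within one layer this holds because the motion is rigid. For two different layers it holds because the term of larger radius dominates.

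Order the points by $h(z)=|\mathrm{Re}\sqrt z|$, and use arcs from $0$ along which $h$ increases. After a small perturbation, the word is read off from the isolated moments at which one of the above functions crosses the imaginary axis. A crossing by $\zeta_i$ is a passage of the first point around $0$. A crossing by $\zeta_i\pm\zeta_j$ is an exchange of two consecutive points. All these crossings are counterclockwise, so the word is positive in $\sigma_1^2,\sigma_2,\ldots,\sigma_M$. The argument allows any initial angles of the layers.

For (1), put the ray at the argument $\pi-\epsilon$, with $\epsilon>0$ small. Its $l$ points have the smallest values of $h$, and $h$ increases along it. For (2), rotate each circle $|z|=r$ a little further, so that for $r_1\leq r\leq r_l$ the ray becomes the curve of argument $\pi-\epsilon/r$. Its $l$ points still come first, but now $h=\sqrt r\sin(\epsilon/2r)$ decreases with $r$ along it. Choose the rest of the arc in the disk, and discard the point $0$ and the initial piece of the arc.

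Any two components of the closed braid have positive linking number. So the closure is not split, and every generator occurs.
\end{proof}

\subsection*{Ribbon words}
Number the strands $0,1,\ldots,2m$, and let $\sigma_i$ exchange the strands $i-1$ and $i$. The $j$th \emph{ribbon} is the pair of strands $2j-1,2j$. Put
\[A_j=\sigma_{2j-1},\qquad C_j=\sigma_{2j},\qquad D_1=C_1^2,\qquad D_j=C_{j-1}C_j\ \ (j\geq2),\qquad X_j=A_jD_jA_j .\]
Thus $C_j$ twists ribbon $j$. For $j\geq2$, $X_j$ is a crossing of the ribbons $j-1$ and $j$, while $X_1$ takes the first ribbon once around strand $0$. We have
\begin{equation}\label{eq:slide}
X_jC_i=C_{\pi_j(i)}X_j,
\end{equation}
where $\pi_1$ is the identity and $\pi_j$ is the transposition of $j-1$ and $j$ for $j\geq2$.

A \emph{ribbon word} $W$ is a word in the $X_j$ and the $C_j^{\pm1}$. It permutes the ribbons. Its \emph{length} $|W|$ is the number of its letters $X_j$. A \emph{retwisting} of $W$ is a ribbon word with the same sequence of letters $X_j$. An \emph{$A$-word} is a product of powers of the $A_j$, and a \emph{$C$-word} is a product of powers of the $C_j$. If $p$ is even we omit strand $0$, together with $A_1$ and $X_1$, so that there are always $p$ strands.

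Let $\kin$ and $\kout$ be the numbers of inner and outer indices, and let $a$ be the sum of the $m_j$ over the inner indices. We call the first $2a$ strands \emph{inner}, and the next one the \emph{pivot}. Number these $2a+1$ strands backwards, starting with $0$ at the pivot, and denote the resulting letters by $A'_j,C'_j,D'_j,X'_j$, for $1\leq j\leq a$. Explicitly,
\begin{equation}\label{eq:primes}
\begin{aligned}
A'_j&=C_{a+1-j},&C'_j&=A_{a+1-j}&&\text{if $p$ is odd,}\\
A'_j&=A_{a+2-j},&C'_j&=C_{a+1-j}&&\text{if $p$ is even.}
\end{aligned}
\end{equation}
Put $G'=A'_1\cdots A'_{\kin}$ and $G=A_{a+1}\cdots A_{a+\kout}$, omitting $A_{a+1}$ from $G$ if $p$ is even.

\begin{prop}\label{prop:form}
The knot $T_{p,q}$ is the closure of a braid $G'W'GW$ with the following properties.
\begin{enumerate}
\item $W'$ is a ribbon word in the primed letters which contains each of $X'_1,\ldots,X'_a$. Its permutation has $\kin$ cycles, one through each of the primed ribbons $1,\ldots,\kin$.
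\item $W$ is a ribbon word which commutes with all braids on the inner strands. It is empty if $a=m$, and contains every available letter $X_j$ otherwise. Its permutation fixes the ribbons $1,\ldots,a$ and has $\kout$ further cycles, one through each of the ribbons $a+1,\ldots,a+\kout$.
\item $|W|+|W'|=\vartheta(p,q)+m-k$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $\Gamma(R_k)$. By Lemma~\ref{lem:chains}, applied twice, the class $R_j$ may be replaced by $v_j,v_j,R_{j-1}$ if $j$ is inner, and by $R_{j-1},v_j,v_j$ if $j$ is outer. Do this for $j=k,\ldots,1$, with one exception. If $p$ is even, then the index $1$ is outer, and we replace $R_1=(2,2n_1+1)$ by $(1,n_1+1),(1,n_1)$.

The pivot is the layer of class $R_0=(1,q_0)$ if $p$ is odd, and the layer of class $(1,n_1+1)$ if $p$ is even. In the second case we treat it as the first copy of $v_1$, which makes one extra turn on its own. So in both cases the pivot makes $q_0$ turns on its own.

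Let the two copies of each $v_j$ move together at very close radii, and separate the other radii widely. Put the joint between the two copies in the middle of their motion, and put all other joints on one ray. Arrange the following order in time:
\begin{itemize}
\item the joints on the ray which lie inside the pivot;
\item the motion of the inner layers, and the $q_0$ turns of the pivot;
\item the other joints on the ray;
\item the motion of the outer layers.
\end{itemize}
Lemma~\ref{lem:chains} allows all these choices. The four stages will be $G'$, $W'$, $G$ and $W$. We call the layer of class $v_j$ which lies midway between the two copies their \emph{core}.

Consider the pivot and the inner cores as a braid on the strands $0,1,\ldots,a$. By Lemma~\ref{lem:arithmetic}, we can apply Lemma~\ref{lem:positive}(2) to the classes $(m_j,n_j-\kappa m_j)$ for inner $j$. Extend its arc along the ray to the pivot. We obtain a positive word $\omega$ which contains each of $\sigma_2,\ldots,\sigma_a$. Let $\Delta$ be the half twist on the strands $1,\ldots,a$, and let $\Omega$ be the full twist on $0,\ldots,a$. One turn of the pivot is $\Omega\Delta^{-2}$. So the second stage, for the cores, is
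\[(\Omega\Delta^{-2})^{q_0}\Delta^{2\kappa}\omega=(\Omega\Delta^{-1})^{q_0}\Delta^{2\kappa-q_0}\omega .\]
The elements $\sigma_1^2,\sigma_2,\ldots,\sigma_a$ generate the Artin group of type $B_a$, with Garside element $\Omega$, and
\[\Omega\Delta^{-1}=\sigma_1^2\,(\sigma_2\sigma_1^2)\cdots(\sigma_a\cdots\sigma_2\sigma_1^2).\]
Since $1\leq q_0\leq2\kappa$, the second stage is a positive word in $\sigma_1^2,\sigma_2,\ldots,\sigma_a$ which contains all of them. Now replace each core by its two copies, bending the arc to pass through both. This turns $\sigma_1^2$ into $X'_1$ and $\sigma_j$ into $X'_j$. The framings and the joints between copies contribute letters $(C'_j)^{\pm1}$. This gives $W'$.

Next apply Lemma~\ref{lem:positive}(1) to the outer cores. Replace the point $0$ by a disk which contains the inner strands, and also the pivot if $p$ is odd. Again replace each core by its two copies. Up to twists of the outer ribbons, $\sigma_j$ becomes $X_{a+j}$ for $j\geq2$, and $\sigma_1^2$ becomes
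\[X_{a+1}\cdots X_2\,X_1^{p_0}\,X_2\cdots X_{a+1},\]
a word of length $2a+p_0$. This gives $W$, which is supported outside the disk. The two arcs join along the ray to give an arc through all $p$ points. The joints on the ray are half twists along pieces of this arc, and their products are $G'$ and $G$. Each core is connected and has exactly one point on the ray. This proves (1) and (2).

The lengths can be read off from exponent sums, since the words for the cores are positive. Core $j$ contributes $n_j(m_j-1)$ letters. A core $i$ lying inside a core $j$ contributes $2m_in_j$ letters. Finally, there are $q_0m_j$ letters $X'_1$ for each inner $j$, and $p_0n_j$ letters $X_1$ for each outer $j$. Assign each pair of cores to its larger index. If $j$ is inner, it lies inside all the cores $i<j$, and it receives $m_j(q_0+2\sum_{i<j}n_i)=\lambda_j$ letters besides its own. If $j$ is outer, it receives $n_j(p_0+2\sum_{i<j}m_i)=\lambda_j$ letters. Thus
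\[|W|+|W'|=\sum_j\big(n_j(m_j-1)+\lambda_j\big),\]
and (3) follows from Lemma~\ref{lem:arithmetic}.
\end{proof}

\section{Unknotting sequences for torus knots}\label{sec:sequences}

Changing the exponent of one power $\sigma_i^e$ in a braid word is an ORR on the closure. In particular, so is the \emph{deletion} of one letter $\sigma_i$. Our basic move deletes the second $A_j$ in
\begin{equation}\label{eq:delete}
X_jD_j^{-1}=A_jD_jA_jD_j^{-1}\ \leadsto\ A_j .
\end{equation}
The letters $A_j$ which it leaves behind commute with each other. The next lemma shows that they can be removed at no cost.

\begin{lem}\label{lem:reduce}
Let $1\leq b\leq m$, let $P$ be an $A$-word, and let $W_1,W_2$ be ribbon words such that $W_1W_2$ contains each of $X_{b+1},\ldots,X_m$. Then there are retwistings $\widetilde W_1,\widetilde W_2$ and a product $O$ of powers of $A_1,\ldots,A_b$ with the following property. For every braid $\eta$ on the strands numbered at most $2b$, the closure of $\widetilde W_1\eta\widetilde W_2P$ is changed by
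\[|W_1|+|W_2|-(m-b)\]
deletions to the closure of $\eta O$ on those strands.
\end{lem}

\begin{proof}
In the linear word $W_1\eta W_2$, regard $\eta$ as the marked letter of index $b$. For $j=b+1,\ldots,m$ in turn, mark one letter $X_j$ so that no other $X_j$ lies between it and the marked letter of index $j-1$. Let $t_j$ be the number of unmarked letters $X_j$ plus the exponent of $A_j$ in $P$.

To define the retwistings, erase all letters $C_i^{\pm1}$ and insert $D_j^{-1}$ after each unmarked $X_j$. Also insert $C_{j-1}^{-t_j-2}$ next to each marked $X_j$, on the side which faces the marked letter of index $j-1$. Apply \eqref{eq:delete} to all the unmarked letters $X_j$. This takes the stated number of deletions.

We now remove the ribbons $j=m,\ldots,b+1$ in turn, by isotopy. At stage $j$, the letter $A_j$ commutes with everything in the word except the marked $X_j$, the power of $C_{j-1}$ next to it, and the marked letter of index $j-1$. No $A_j$ lies between these two marked letters. So in the cyclic word all the $A_j$ can be collected on the other side of $X_j$. We obtain the subword $C_{j-1}^{-t-2}X_jA_j^{t}$ with $t=t_j$, or its reverse, and the rest of the word does not involve ribbon $j$. Two Markov destabilizations, which remove $C_j$ and then $A_j$, give
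\[X_jA_j^t=A_jC_{j-1}C_jA_j^{t+1}\ \longrightarrow\ A_jC_{j-1}A_j^{t+1}=C_{j-1}^{t+1}A_jC_{j-1}\ \longrightarrow\ C_{j-1}^{t+2}.\]
So the subword disappears together with ribbon $j$. The reversed subword is treated by the reversed computation. At the end only $\eta$ and letters $A_j^{\pm1}$ with $j\leq b$ remain. None of the choices depended on $\eta$.
\end{proof}

\begin{lem}\label{lem:finish}
On $2m+1$ strands, let $P$ be an $A$-word and let $W=W_1X_1W_2$ be a ribbon word which contains each of $X_1,\ldots,X_m$. Then there are retwistings $\widetilde W_1,\widetilde W_2$ such that, for every $c\in\Z$, the closure of $\widetilde W_1C_1^cX_1\widetilde W_2P$ is changed to a closed $2$-braid by $|W|-m+1$ deletions.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:reduce} with $b=1$ and $\eta=C_1^cX_1$. After $|W|-m$ deletions we have the closure of the $3$-braid $C_1^cA_1C_1^2A_1^{t}$, for some $t$. One more deletion gives $C_1^cA_1C_1A_1^{t}=C_1^{c+t}A_1C_1$, which destabilizes to a $2$-braid.
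\end{proof}

\begin{thm}\label{thm:upper}
The knot $T_{p,q}$ can be changed to a closed $2$-braid by $\vartheta(p,q)$ ORRs.
\end{thm}

\begin{proof}
Take the braid $G'W'GW$ of Proposition~\ref{prop:form}. Each of the $\kin$ cycles of $W'$, and each of the $\kout$ outer cycles of $W$, is a pair of parallel strands which runs through the closed braid. We call these $k$ pairs the \emph{strips}. The letter $C'_j$ commutes with $G$ and $W$, and it commutes with $G'$ if $j>\kin$. The letter $C_j$ commutes with $G'W'G$ if $j>a+\kout$. Together with \eqref{eq:slide}, this shows that a half twist slides freely along a strip, except past one place, where the strip takes part in $G'$ (for an inner strip) or in $G'W'G$ (for an outer strip).

Consequently, we may insert any half twists along a strip without changing the link, provided that we insert the opposite of their sum at one more place of our choice on the same strip. One ORR removes this \emph{surplus}. In each case below we first insert all the required twists. We remove the surplus on $k-1$ strips and leave it on the remaining one. Only then do we perform the deletions, and there will be $|W|+|W'|-m+1$ of them. By Proposition~\ref{prop:form}(3), the total number of moves is
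\[(k-1)+\big(|W|+|W'|-m+1\big)=\vartheta(p,q).\]

\emph{Case 1: $p$ is even.} By \eqref{eq:primes}, the primed and unprimed ribbons coincide, so every ribbon belongs to a strip. Let $\widetilde W'$ be the retwisting of $W'$ in which each $X'_j$ is followed by $(D'_j)^{-1}$ and there are no other twists. By \eqref{eq:delete} and \eqref{eq:primes}, $|W'|$ deletions change $G'\widetilde W'G$ to an $A$-word $P$. Apply Lemma~\ref{lem:reduce} to $P$, with $b=1$, $W_1$ empty and $W_2=W$, to obtain a retwisting $\widetilde W$ of $W$.

With $k-1$ ORRs we reach the closure of $G'\widetilde W'G\,C_1^c\,\widetilde W$, where $C_1^c$ is the remaining surplus. Then $|W'|+|W|-(m-1)$ deletions give the closure of the $2$-braid $C_1^c$. Here $O$ is trivial, because there is no letter $A_1$.

\emph{Case 2: $p$ is odd and $a=0$.} The braid is $GW$, and again every ribbon belongs to a strip. With $k-1$ ORRs we reach the braid of Lemma~\ref{lem:finish} for $P=G$, where $C_1^c$ is the remaining surplus. Then $|W|-m+1$ deletions give a closed $2$-braid.

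\emph{Case 3: $p$ is odd and $a\geq1$.} Apply Lemma~\ref{lem:reduce} with $b=a$, $P=G$, $W_1=W$ and $W_2$ empty, to obtain $\widetilde W$ and $O$. The unprimed ribbons $1,\ldots,a$ do not belong to strips. However, $W$ returns each of them to its own position. So the twists which $\widetilde W$ inserts on them are cancelled by a product $E$ of powers of $C_1,\ldots,C_a$, placed after $\widetilde W$. Thus the braid $\widetilde WE$ differs from $W$ only by twists on the outer strips. If $a=m$, the words $\widetilde W$, $E$ and $O$ are empty.

By \eqref{eq:primes}, $EG'$ is an $A$-word in the primed letters, and $O$ is a $C$-word in the primed letters. Apply Lemma~\ref{lem:finish} on the $2a+1$ primed strands to $W'$ and $P=EG'$. For each $c$ it provides a retwisting
\[W'_c=\widetilde W'_1(C'_1)^cX'_1\widetilde W'_2\]
of $W'$. The word $W'_cO^{-1}$ is also a retwisting of $W'$. So $\kin-1$ ORRs on the inner strips and $\kout$ ORRs on the outer strips lead to the closure of
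\[\widetilde W\,\eta\,G,\qquad \eta=EG'\,W'_c\,O^{-1},\]
for some $c$. By Lemma~\ref{lem:reduce}, $|W|-(m-a)$ deletions change it to the closure of $\eta O=EG'W'_c$. By Lemma~\ref{lem:finish}, $|W'|-a+1$ further deletions give a closed $2$-braid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
One ORR changes any closed $2$-braid to the unknot. So Theorem~\ref{thm:upper} gives $u''_q(T_{p,q},U)\leq\vartheta(p,q)+1$. By Proposition~\ref{prop:b}, both $\lf_\B(T_{p,q},U)$ and $u''_q(T_{p,q})$ lie between $\bb(T_{p,q})$ and $u''_q(T_{p,q},U)$. Corollary~\ref{cor:lower} shows that all four numbers are equal to $\vartheta(p,q)+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
By Proposition~\ref{prop:b}, at least $\bb(T_{p,q})-1=\vartheta(p,q)$ moves are needed. The closed $2$-braid in Theorem~\ref{thm:upper} is not an unlink, since $u''_q(T_{p,q})>\vartheta(p,q)$. It is therefore a non-split alternating link, and hence thin.
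\end{proof}

\section{Examples and comparisons}\label{sec:examples}

\begin{example}
The table compares Theorem~\ref{thm:torus} with the torsion bound of \cite{Eft22}.
\[\begin{array}{|c|c|c|c|c|c|c|}
\hline
K&T_{4,7}&T_{5,6}&T_{5,8}&T_{7,10}&T_{3,100}&T_{20,21}\\
\hline
\tq(K,U)&3&4&4&6&2&19\\
\hline
u''_q(K)&4&5&6&12&34&91\\
\hline
\end{array}\]
For $T_{5,6}$, the Khovanov bound computed in \cite{ILM} is $3$. The knot $T_{7,10}$ uses all parts of Case 3 above. Its pinch sequence is $(7,10)$, $(3,4)$, $(1,2)$, with an inner vector $v_2=(2,3)$ and an outer vector $v_1=(1,1)$. Here $|W'|=7$ and $|W|=5$. The twelve moves are one change of twisting, ten deletions, and the final move on a closed $2$-braid.
\end{example}

\begin{example}
Theorem~\ref{thm:main} fails if $\B$ is replaced by $\F[\vu,\vw]$. Over that ring, the homology of $T_{2,2n+1}$ is the ideal $(\vu,\vw)^n$. As in the proof of Proposition~\ref{prop:Lspace}, if multiplication by $\vu^l$ on it factors through a free module, then $\vu^l\in(\vu,\vw)^n$. So $\lf_{\F[\vu,\vw]}(T_{2,2n+1},U)\geq n$, although $u_q(T_{2,2n+1})=1$.
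\end{example}

\begin{example}
We have $u_q(T_{3,q})=n+1$, where $n=\lfloor q/3\rfloor=\vartheta(3,q)\geq1$. The lower bound is Corollary~\ref{cor:proper}. For the upper bound, let
\[\Omega=\sigma_1^2\sigma_2\sigma_1^2\sigma_2=\sigma_1\sigma_2^2\sigma_1\sigma_2^2\]
be the full twist on three strands. The knot is the closure of $\sigma_1^i\Omega^n\sigma_2^j$, with $(i,j)$ equal to $(1,1)$ or $(3,1)$. A crossing change turns $\Omega$ into $\sigma_1^2\sigma_2^2$. Since $\Omega$ is central, $n-1$ crossing changes lead to $\sigma_1^{i'}\Omega\sigma_2^{j'}$ with $i'$ and $j'$ odd. Two PRRs change this to $\sigma_1^{-1}\Omega\sigma_2^{-3}=\sigma_2^2\sigma_1\sigma_2^{-1}$, whose closure is the unknot.
\end{example}

\begin{example}
We have $u_q(T_{4,2n+1})=n+1=\vartheta(4,2n+1)+1$ for $n\geq2$. Again only the upper bound remains to be shown. Put $X=\sigma_2\sigma_1\sigma_3\sigma_2$, so that $(\sigma_1\sigma_2\sigma_3)^2=X\sigma_3^2$. The knot is the closure of
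\[\sigma_2X^n\sigma_1^i\sigma_3^j=(\sigma_2^2\sigma_1\sigma_3)^{n-1}\sigma_2X\sigma_1^i\sigma_3^j\]
for some $i$ and $j$. Remove the $n-1$ displayed squares by crossing changes. This gives the closure of $\sigma_2X\sigma_1^{i'}\sigma_3^{j'}$. Since it is a knot, $i'$ and $j'$ are even. Two PRRs change it to the closure of $\sigma_2X\sigma_3^{-2}$. This braid destabilizes to $\sigma_2^2\sigma_3\sigma_2\sigma_3^{-2}=\sigma_3\sigma_2$, so its closure is the unknot.
\end{example}

\end{document}
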